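\documentclass[12pt,twoside]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\dom}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\pf}{\noindent\textbf{Proof.} }

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{deff}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\title{Pathwise Solutions to the Stochastic Zakharov-Kuznetsov Equation in a Three-Dimensional Bounded Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
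\maketitle
\tableofcontents
\newpage

\begin{abstract}
We prove that the stochastic Zakharov-Kuznetsov equation with multiplicative noise, posed in a rectangular box, is globally well posed in $L^2$ in space dimension three, as well as in dimension two. Pathwise uniqueness holds among all solutions in $L^2(0,T;H^1)$. The noise coefficient need only be locally Lipschitz and of linear growth in $L^2$, and no moment is required of the initial datum. Without noise, we obtain the uniqueness of the three-dimensional weak solutions and the global existence of strong solutions for large data. The proofs rest on a sharp $L^1$--$L^\infty$ estimate for the linear semigroup with its boundary conditions.
\end{abstract}

{\noindent\small\bf Keywords: Zakharov-Kuznetsov equation, pathwise uniqueness, dispersive estimates, initial and boundary value problems.}

\section{Introduction}

This article is concerned with the Zakharov-Kuznetsov (ZK) equation forced by a state dependent noise,
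\begin{equation}\label{zk}
du+(\Delta u_x+cu_x+uu_x)\,dt=f\,dt+\sigma(u)\,dW(t),
\end{equation}
in the box $\dom=(0,1)\times(-\pi/2,\pi/2)^d$. The space dimension is $d+1$, with $d=1$ or $2$.

The equation without noise was proposed in \cite{ZK} as a model of ion-acoustic waves in a magnetized plasma, and it was justified from the Euler-Poisson system in \cite{LLS}. In $\dom$, Saut, Temam and Wang \cite{STW} constructed global weak solutions for $d=1,2$ and proved their uniqueness for $d=1$. For $d=2$, strong solutions exist locally in time by Wang \cite{W1}, and globally for small data by Larkin \cite{La}. As observed in \cite{W2}, the energy estimates are those of the three-dimensional Navier-Stokes equations, and they leave the large data problem open. Faminskii \cite{F2,F3} has treated three-dimensional cylinders which are unbounded in $x$. On the half cylinder he obtains weak solutions for weighted $L^2$ data, and uniqueness for weighted $H^1$ data. In the whole space $\R^3$, global well-posedness in $L^2$ is due to Herr and Kinoshita \cite{HK}, whose Fourier restriction method involves neither boundary nor noise.

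The work closest to ours is that of Glatt-Holtz, Temam and Wang \cite{GTW}. They proved that (\ref{zk}) has global martingale solutions for $d=1,2$. They obtained pathwise solutions and pathwise uniqueness for $d=1$, assuming that $u_0$ has seven moments and that $\sigma$ is Lipschitz from $L^2$ into the Hilbert-Schmidt operators with values in $H^2$. This smoothing hypothesis excludes, for instance, the noise $u\,dW_1$. We know of no earlier uniqueness result for $L^2$ data in the three-dimensional box, with or without noise.

We prove here that (\ref{zk}) has a unique global pathwise solution for $d=2$, and we remove the smoothing and moment hypotheses in both dimensions (Theorem \ref{main}). Uniqueness holds in the class $L^2(0,T;H^1)$, which contains all the solutions of \cite{STW} and \cite{GTW}. The solution is strongly continuous in $L^2$, satisfies the energy equality, and depends continuously on the data. When $\sigma=0$ we also obtain global strong solutions without any smallness condition (Theorem \ref{det}).

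The main new ingredient is a dispersive estimate. For $d=1$, uniqueness relies on the Ladyzhenskaya inequality, which puts the solutions in $L^4((0,T)\times\dom)$. For $d=2$ the energy estimates only give $L^{10/3}$. We show that the linear semigroup satisfies
\[
\|S(t)\|_{L^1(\dom)\to L^\infty(\dom)}\le C/t,
\]
and this restores the exponent $4$. In a bounded domain one might expect such a bound to fail, because of reflected waves. Here, however, a wave which reaches $x=0$ only produces an evanescent layer, and it travels a bounded distance in the transverse directions before it gets there.

The second point is that an arbitrary weak solution is not known in advance to lie in $L^4$. We regard it as a solution of a linear equation with the potential $u_x\in L^2$, and we show that this linear equation is uniquely solvable in a whole scale of spaces (Proposition \ref{mild}).

Several of our tools have a history. Decay estimates for the free ZK group in $\R^3$ are given in \cite{LS}. The frequency localized bound in Lemma \ref{osc}(i) is a case of Littman's theorem \cite{Li}, and appears for this phase in \cite{Sc}. The analysis of boundary problems through the characteristic roots follows \cite{BSZ,F1}. That dispersion survives on a compact manifold for frequency dependent times is the idea of \cite{BGT}. The use of inhomogeneous Strichartz estimates for unconditional uniqueness goes back to Kato \cite{Ka}; see \cite{GOT} for a recent uniqueness result of this type for the stochastic KdV equation on the line. Stochastic Strichartz estimates were developed in \cite{BM,Ho}, and our truncation is that of \cite{BD}.

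Section \ref{s2} contains the hypotheses and the main theorem. The linearized equation is studied in Section \ref{s3}, and the main theorem is proved in Section \ref{s4}. Section \ref{s5} is devoted to the deterministic equation. The oscillatory integrals are estimated in the Appendix.

\section{Stochastic ZK equation}\label{s2}

Write $I_x=(0,1)$, $I_{x^\perp}=(-\pi/2,\pi/2)^d$ and $\Delta=\partial_x^2+\Delta^\perp$. The constants $c\in\R$ and $T>0$ are arbitrary. We supplement (\ref{zk}) with
\begin{equation}\label{bc}
u|_{x=0}=u|_{x=1}=u_x|_{x=1}=0,\qquad u(0)=u_0,
\end{equation}
and with either the homogeneous Dirichlet or the periodic conditions in $x^\perp$. The two cases are treated together.

\subsection{Functional framework}

Let $H=L^2(\dom)$, with inner product $(\cdot,\cdot)$ and norm $|\cdot|$, and let $|\cdot|_p$ be the norm of $L^p=L^p(\dom)$. Let $V$ be the space of $u\in H^1(\dom)$ which vanish at $x=0,1$ and which, according to the case, vanish on the lateral boundary or are periodic in $x^\perp$. Its norm is $|\nabla u|$, and $V\subset L^6$. We set $Q_t=(0,t)\times\dom$ and, for a time interval $I$,
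\[
\|u\|_{Y(I)}=\|u\|_{L^2(I;V)}+\|u\|_{L^4(I\times\dom)},\qquad Y_t=Y([0,t]).
\]
The solutions will belong to
\[
X_t=\mathcal C([0,t];H)\cap L^2(0,t;V)\cap L^4(Q_t),\qquad
\|u\|_{X_t}=\sup_{s\le t}|u(s)|+\|u\|_{Y_t}.
\]

Let $\{\varphi_j\}_{j\ge1}$ be the real trigonometric orthonormal basis of $L^2(I_{x^\perp})$ adapted to the lateral conditions, with $-\Delta^\perp\varphi_j=\lambda_j\varphi_j$. The modes of $u$ are $u_j(x)=\int_{I_{x^\perp}}u\varphi_j\,dx^\perp$. The projection $P_ju=u_j\varphi_j$ is bounded on $V$ and on every $L^p$. Since $\|u(x,\cdot)\|_{L^2(I_{x^\perp})}\le|u_x|$ for $u\in V$, we have
\begin{equation}\label{modeB}
|P_j(uu_x)|\le C_j|u_x|^2,\qquad u\in V.
\end{equation}

\subsection{Stochastic framework and conditions on the data}

A stochastic basis $(\Omega,\mathcal F,\{\mathcal F_t\},\Pb,W)$ with the usual conditions is given. Here $W=\sum_kW_ke_k$ is a cylindrical Wiener process on a separable Hilbert space $\mathfrak U$; see \cite{DZ}. We write $L_2$ for the space of Hilbert-Schmidt operators from $\mathfrak U$ to $H$.

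The map $\sigma:[0,T]\times H\to L_2$ is measurable, and we omit its time variable. We assume that there are constants $c_\sigma$ and $c_R$, for every $R>0$, such that
\begin{align}
\|\sigma(u)\|_{L_2}&\le c_\sigma(1+|u|),&&u\in H,\label{growth}\\
\|\sigma(u)-\sigma(v)\|_{L_2}&\le c_R|u-v|,&&|u|,|v|\le R.\label{lip}
\end{align}
Concerning the other data, we assume that
\begin{equation}\label{data}
\begin{gathered}
u_0\text{ is an $\mathcal F_0$ measurable $H$-valued random variable},\\
f\in L^1(0,T;H)\text{ is deterministic}.
\end{gathered}
\end{equation}
We abbreviate $\|f\|=\|f\|_{L^1(0,T;H)}$.

\subsection{Definition of solutions and main result}

The condition on $u_x$ at $x=1$ is imposed on the time primitive of $u$. Let
\[
D=\{v\in H^3(I_x):\ v(0)=v(1)=v'(1)=0\}.
\]

\begin{deff}\label{def}
A pathwise solution of (\ref{zk}), (\ref{bc}) is a progressively measurable $H$-valued process $u$ such that, almost surely, $u\in L^2(0,T;V)$ and the following holds. For all $t\in[0,T]$ and $j\ge1$, the function $U_j(t)=\int_0^tu_j\,ds$ belongs to $D$, and
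\begin{equation}\label{weak}
u_j(t)+\big(\partial_x^3+(c-\lambda_j)\partial_x\big)U_j(t)+\int_0^t(uu_x)_j\,ds
=\Big(u_0+\int_0^tf\,ds+\int_0^t\sigma(u)\,dW\Big)_j .
\end{equation}
\end{deff}

\begin{rem}\label{compare}
Every solution in the sense of \cite[Definitions 4.1 and 4.2]{GTW} satisfies Definition \ref{def} on its own stochastic basis. Such a solution lies in $L^2(0,T;V)$, is weakly continuous in $H$, and satisfies the time integrated equation in the sense of distributions. Testing with $\psi(x)\varphi_j$, $\psi\in\mathcal C_c^\infty(I_x)$, gives (\ref{weak}). By (\ref{modeB}), $U_j$ is then weakly continuous in $H^3(I_x)$. The trace $u_x|_{x=1}$ is defined in \cite[Lemma 4.5]{GTW} as the time derivative of the trace of $\int_0^tu_x\,ds$, so its vanishing means that $\partial_xU_j(t,1)=0$. Conversely, summing (\ref{weak}) over $j$ gives back the equation in the sense of distributions.
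\end{rem}

\begin{thm}\label{main}
Let $d=1$ or $2$, and assume (\ref{growth})--(\ref{data}).

(i) There exists a pathwise solution $u$, and $u\in X_T$ almost surely.

(ii) Two pathwise solutions $u,v$, with the same $f$ and $\sigma$ and with initial data $u_0,v_0$, are indistinguishable on $\{u_0=v_0\}$.

(iii) Almost surely, $u_x|_{x=0}\in L^2((0,T)\times I_{x^\perp})$ and, for all $t$,
\begin{equation}\label{energy}
\begin{split}
|u(t)|^2+\int_0^t\big\|u_x|_{x=0}\big\|^2_{L^2(I_{x^\perp})}ds
=|u_0|^2&+\int_0^t\big(2(f,u)+\|\sigma(u)\|_{L_2}^2\big)ds\\
&+2\int_0^t(u,\sigma(u)\,dW).
\end{split}
\end{equation}
Moreover, for $p\ge2$ and with constants depending only on $p,T,c,c_\sigma$,
\begin{align}
\E\sup_{t\le T}|u(t)|^p&\le C\big(1+\E|u_0|^p+\|f\|^p\big),\label{mom1}\\
\E\|u\|_{X_T}^2&\le C\big(1+\E|u_0|^6+\|f\|^6\big).\label{mom2}
\end{align}

(iv) If $u_0^n\to u_0$ in $H$ in probability and $f^n\to f$ in $L^1(0,T;H)$, then the corresponding solutions converge to $u$ in $X_T$ in probability.
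\end{thm}

In particular, martingale solutions exist for every initial law on $H$. By Remark \ref{compare}, each martingale solution of \cite{GTW} is the pathwise solution on its own basis.

\section{Linearized ZK equation}\label{s3}

In this section $C$ denotes a constant independent of $T$ and of the data.

\subsection{The semigroup}

For $\lambda\ge1$, let $A_\lambda=\partial_x^3-\lambda\partial_x$ with domain $D$. Let $\rho$ be either $1$ or $1+x$. Integration by parts gives, for complex valued $v\in D$,
\begin{equation}\label{ibp}
2\,\mathrm{Re}\int_0^1(A_\lambda v)\rho\bar v\,dx=|v'(0)|^2+\rho'\int_0^1\big(3|v'|^2+\lambda|v|^2\big)dx .
\end{equation}
The operator $A_\lambda$ is closed and its adjoint is $JA_\lambda J$, where $Jv(x)=v(1-x)$. Both are accretive by (\ref{ibp}). Hence, as in \cite{Ro}, $-A_\lambda$ generates a contraction semigroup $S_\lambda(t)$ on $L^2(I_x)$. Taking $\rho=1+x$ in (\ref{ibp}) shows that $\|S_\lambda(t)\|\le\sqrt2\,e^{-t/4}$.

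We define $A$ and $S(t)$ on $H$ mode by mode:
\[
(Au)_j=A_{\lambda_j+1}u_j,\qquad (S(t)u)_j=S_{\lambda_j+1}(t)u_j .
\]
The domain $D(A)$ consists of the $u\in H$ such that all $u_j\in D$ and $Au\in H$. Thus $Au=\Delta u_x-u_x$ and $S(t)^*=JS(t)J$. The remaining transport term $bu_x$, with $b=c+1$, will be treated as a force.

Let $\D$ be the space of finite sums $\sum v_j\varphi_j$ with $v_j\in D$. It is dense in $H$ and invariant under $S(t)$. For $u\in\D$, (\ref{ibp}) gives
\begin{equation}\label{Erho}
2(Au,\rho u)=\mathcal E_\rho(u):=\big\|u_x|_{x=0}\big\|^2_{L^2(I_{x^\perp})}+\rho'\big(|\nabla u|^2+2|u_x|^2+|u|^2\big).
\end{equation}

\begin{lem}\label{linuniq}
Let $w:[0,t_0]\to L^2(I_x)$ be integrable, and let $w^\sharp(t)=\int_0^tw\,ds$. If $w^\sharp(t)\in D$ and $w(t)+A_\lambda w^\sharp(t)=0$ for all $t\le t_0$, then $w=0$ on $[0,t_0]$.
\end{lem}

\pf We have $\frac d{dt}\|w^\sharp\|^2=-2(A_\lambda w^\sharp,w^\sharp)\le0$ almost everywhere. Hence $w^\sharp=0$, and $w=-A_\lambda w^\sharp=0$. \qed

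\subsection{The dispersive estimate}

\begin{thm}\label{disp}
For $d=1,2$, $g\in H$ and $t>0$,
\begin{equation}\label{dispest}
|S(t)g|_\infty\le Ct^{-1}|g|_1 .
\end{equation}
\end{thm}

\pf \textbf{Step 1. Reductions.} It suffices to treat $t\le1$. For $t>1$ we write $S(t)=S(\frac12)S(t-1)S(\frac12)$ and use the exponential decay in $H$, together with $L^\infty\subset H\subset L^1$.

We extend functions to $I_x\times(\R/2\pi\Z)^2$, by odd reflections in the Dirichlet case and by periodicity in the periodic case. When $d=1$ we take them independent of the last variable. This multiplies each $L^p$ norm by a constant. After the extension, $S(t)$ acts on the coefficient of $e^{i\eta\cdot x^\perp}$, $\eta\in\Z^2$, as $S_\lambda(t)$ with $\lambda=1+|\eta|^2$. We prove (\ref{dispest}) for this operator.

\medskip
\textbf{Step 2. The Green function.} For $\zeta=(\xi,\eta)\in\R\times\R^2$, put
\[
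\lambda=1+|\eta|^2,\qquad \tau=\xi^3+\lambda\xi,\qquad \kappa=\big(\tfrac34\xi^2+\lambda\big)^{1/2}.
\]
For fixed $\eta$, the map $\xi\mapsto\tau$ is a diffeomorphism of $\R$. The polynomial $\pi(r)=r^3-\lambda r+i\tau$ has the roots
\[
r_0=i\xi,\qquad r_\pm=-\tfrac i2\xi\pm\kappa ,
\]
whose mutual distances are at least $\kappa$.

Let $\Sigma^m$ be the class of smooth functions of $\zeta$ satisfying $|\partial^\alpha a|\le C_\alpha(1+|\zeta|)^{m-|\alpha|}$ for all $\alpha$. Since $\kappa$ is comparable to $1+|\zeta|$, the roots and $\kappa$ belong to $\Sigma^1$, and $1/\pi'(r)\in\Sigma^{-2}$ for each root $r$. Moreover,
\begin{equation}\label{evan}
e^{sr_-}\text{ and }e^{-sr_+}\text{ are bounded in }\Sigma^0,\text{ uniformly for }s\ge0 .
\end{equation}
Indeed, a derivative of order $|\alpha|$ is a sum of terms bounded by $C(s\kappa)^ke^{-s\kappa}\kappa^{-|\alpha|}$, with $k\le|\alpha|$.

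A fundamental solution of $\pi(\partial_x)$ is
\[
E(x)=\frac{e^{r_-x}}{\pi'(r_-)}\quad(x>0),\qquad
E(x)=-\frac{e^{r_0x}}{\pi'(r_0)}-\frac{e^{r_+x}}{\pi'(r_+)}\quad(x<0),
\]
because the sum of $r^k/\pi'(r)$ over the roots equals $0,0,1$ for $k=0,1,2$. The kernel of $(i\tau+A_\lambda)^{-1}$ is therefore
\[
G(\zeta;x,x')=E(x-x')+\alpha_0e^{r_0(x-1)}+\alpha_+e^{r_+(x-1)}+\alpha_-e^{r_-x},
\]
where the boundary conditions require
\begin{equation}\label{system}
\begin{pmatrix}e^{-r_0}&e^{-r_+}&1\\1&1&e^{r_-}\\r_0&r_+&r_-e^{r_-}\end{pmatrix}
\begin{pmatrix}\alpha_0\\\alpha_+\\\alpha_-\end{pmatrix}
=-\begin{pmatrix}E(-x')\\E(1-x')\\E'(1-x')\end{pmatrix}.
\end{equation}
The determinant of this system is
\[
\delta=(r_+-r_0)+(r_--r_+)e^{r_--r_0}+(r_0-r_-)e^{r_--r_+}.
\]
It never vanishes. Otherwise there would be a nonzero $v\in D$ with $A_\lambda v=-i\tau v$, which contradicts (\ref{ibp}) with $\rho=1+x$. The last two terms of $\delta$ are Schwartz functions of $\zeta$, and $|r_+-r_0|\ge\kappa$. Consequently $|\delta|/\kappa$ is bounded from below on $\R^3$, and $\kappa/\delta\in\Sigma^0$.

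Now divide the last row of (\ref{system}) by $\kappa$. All the entries of the matrix then lie in $\Sigma^0$, except $e^{-r_0}=e^{-i\xi}$. By (\ref{evan}), the entries of the right-hand side are sums of elements of $\Sigma^{-2}$, one of which is multiplied by $e^{-i\xi x'}$. Cramer's rule and (\ref{evan}) thus give, for $x\ne x'$,
\begin{equation}\label{structure}
(3\xi^2+\lambda)\,G(\zeta;x,x')=\sum_{l=1}^Le^{i\beta_l\xi}a_l(\zeta).
\end{equation}
Here $L$ is an absolute constant, the $\beta_l\in[-3,3]$ depend only on $x$ and $x'$, and the $a_l$ are bounded in $\Sigma^0$ uniformly in $x$ and $x'$.

\medskip
\textbf{Step 3. Fourier inversion.} Let $g$ and $g^\sharp$ be trigonometric polynomials in $x^\perp$, with coefficients $g_\eta,g^\sharp_\eta\in L^2(I_x)$. The function $\one_{t>0}(S_\lambda(t)g_\eta,g^\sharp_\eta)$ belongs to $L^1(\R)\cap L^2(\R)$, and its Fourier transform is $((i\tau+A_\lambda)^{-1}g_\eta,g^\sharp_\eta)$.

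Fix $\chi\in\mathcal C_c^\infty(\R^3)$ equal to $1$ near the origin. We multiply this Fourier transform by $\chi(\zeta/n)$, invert it, change variables from $\tau$ to $\xi$, and sum over $\eta$. The result is
\[
F_n(t)=\iint K_n(t,x,x',x^\perp-x'^\perp)\,g(x',x'^\perp)\,\overline{g^\sharp(x,x^\perp)},
\]
where
\[
K_n(t,x,x',q)=\frac1{(2\pi)^3}\sum_{\eta\in\Z^2}\int_\R e^{i(t\tau+q\cdot\eta)}(3\xi^2+\lambda)\,G(\zeta;x,x')\,\chi(\zeta/n)\,d\xi .
\]
By Plancherel's theorem, $F_n$ tends to $\one_{t>0}(S(t)g,g^\sharp)$ in $L^2(\R)$.

We have $\tau=\xi|\zeta|^2+\xi$, and the functions $\chi(\cdot/n)$ are bounded in $\Sigma^0$. By (\ref{structure}), Lemma \ref{lattice} of the Appendix applies with $\beta=\beta_l+t$. It gives $|K_n|\le C/t$ for $0<t\le1$, uniformly in $n$. Hence
\[
|(S(t)g,g^\sharp)|\le Ct^{-1}|g|_1|g^\sharp|_1
\]
for almost every $t\in(0,1]$, and for every such $t$ by continuity. We conclude by density. \qed

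\subsection{Space-time estimates}

By the Riesz-Thorin theorem, $S(t)$ extends to $L^{3/2}$ and to $L^{4/3}$, with
\begin{equation}\label{interp}
|S(t)g|_3\le Ct^{-1/3}|g|_{3/2},\qquad |S(t)g|_4\le Ct^{-1/2}|g|_{4/3}.
\end{equation}
The extensions commute with the $P_j$. Let
\[
\G g(t)=\int_0^tS(t-s)g(s)\,ds .
\]
The Hardy-Littlewood-Sobolev inequality in time and (\ref{interp}) give
\begin{equation}\label{hls}
\|\G g\|_{L^q(0,T;L^4)}\le C_q\|g\|_{L^p(0,T;L^{4/3})},\qquad 2<q<\infty,\quad\frac1p=\frac1q+\frac12 .
\end{equation}

\begin{prop}\label{strich}
The functions on the left-hand sides below belong to $X_T$, and
\begin{align}
\|\G g\|_{X_T}&\le C_0\|g\|_{L^{4/3}(Q_T)},\label{st1}\\
\|S(\cdot)u_0\|_{X_T}&\le C|u_0|,\label{st2}\\
\|\G g\|_{X_T}&\le C\|g\|_{L^1(0,T;H)},\label{st3}\\
\|\G v_x\|_{X_T}&\le C\|v\|_{L^2(0,T;H)},\qquad v\in L^2(0,T;V).\label{st4}
\end{align}
\end{prop}

\pf By density we may take $u_0\in\D$, and $g$ a step function with values in $\D$. Then $u=S(\cdot)u_0+\G g$ solves $u_t+Au=g$ in $H$, and (\ref{Erho}) yields
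\begin{equation}\label{linen}
\sup_{t\le T}|u|^2+\int_0^T|\nabla u|^2dt\le C|u_0|^2+C\int_0^T|(g,(1+x)u)|\,dt .
\end{equation}
When $u_0=0$, H\"older's inequality and (\ref{hls}) with $q=4$ bound the right-hand side by $C\|g\|^2_{L^{4/3}(Q_T)}$. This proves (\ref{st1}).

Set $\check g(s)=Jg(T-s)$. Since $S(t)^*=JS(t)J$, for two step functions $g,k$ we have
\[
\int_0^T(S(t)u_0,k)\,dt=(Ju_0,\G\check k(T)),\qquad
\int_0^T(\G g,k)\,dt=\int_0^T(\check g,\G\check k)\,dt .
\]
By (\ref{st1}) and duality, it follows that
\[
\|S(\cdot)u_0\|_{L^4(Q_T)}\le C|u_0|,\qquad \|\G g\|_{L^4(Q_T)}\le C\|g\|_{L^2(0,T;V')}.
\]
Together with (\ref{linen}), the first bound gives (\ref{st2}), and then (\ref{st3}) by Minkowski's inequality. The second bound and (\ref{linen}) give $\|\G g\|_{X_T}\le C\|g\|_{L^2(0,T;V')}$ for $g\in L^2(0,T;H)$. This implies (\ref{st4}), since $\|v_x\|_{V'}\le|v|$. \qed

\begin{rem}
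For $d=2$ the exponents are optimal. Let $g_\epsilon$ be a bump function of height $1$ at the scale $\epsilon$. Then $|Ag_\epsilon|\le C\epsilon^{-3}|g_\epsilon|$, so $(S(t)g_\epsilon,g_\epsilon)\ge\frac12|g_\epsilon|^2$ for $t\le\epsilon^3/(2C)$. For these times, $|S(t)g_\epsilon|_p$ is at least a constant times $\epsilon^{3/p}$. Hence $t^{-1}$ cannot be improved in (\ref{dispest}) as $t\to0$, and $L^4(Q_T)$ cannot be replaced in (\ref{st2}) by $L^p(Q_T)$ with $p>4$.
\end{rem}

\subsection{Linearized equation with additive noise}

For a progressively measurable $h$ which belongs to $L^2(0,T;L_2)$ almost surely, let
\[
\K h(t)=\int_0^tS(t-s)h(s)\,dW(s).
\]

\begin{prop}\label{linear}
The process $\K h$ has a version with paths in $X_T$, and
\begin{equation}\label{stoch}
\E\|\K h\|_{X_T}^4\le C\,\E\Big(\int_0^T\|h\|_{L_2}^2\,ds\Big)^2 .
\end{equation}
Let $u_0$ be as in (\ref{data}). Let $g$ be the sum of two progressively measurable processes with paths in $L^1(0,T;H)$ and in $L^{4/3}(Q_T)$ respectively, and put $u=S(\cdot)u_0+\G g+\K h$. Then, almost surely and for all $t$ and $j$, $U_j(t)=\int_0^tu_j\,ds$ belongs to $W^{3,1}(I_x)$, satisfies the boundary conditions of $D$, and
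\begin{equation}\label{linweak}
u_j(t)+A_{\lambda_j+1}U_j(t)=\Big(u_0+\int_0^tg\,ds+\int_0^th\,dW\Big)_j .
\end{equation}
The trace $u_x|_{x=0}$, whose modes are $\partial_t\partial_xU_j(t,0)$, belongs to $L^2((0,T)\times I_{x^\perp})$. For $\rho=1$ and $\rho=1+x$,
\begin{equation}\label{ito}
\begin{split}
|\sqrt\rho\,u(t)|^2+\int_0^t\mathcal E_\rho(u)\,ds=|\sqrt\rho\,u_0|^2
&+\int_0^t\big(2(g,\rho u)+\|\sqrt\rho\,h\|_{L_2}^2\big)ds\\
&+2\int_0^t(\rho u,h\,dW).
\end{split}
\end{equation}
\end{prop}

\pf Suppose first that the data are elementary. By this we mean that $u_0$, $g$ and the $he_k$ take finitely many values, all in $\D$, that $g$ and $h$ are adapted step processes, and that $he_k=0$ for large $k$. Then $du+Au\,dt=g\,dt+h\,dW$ holds in $H$. This gives (\ref{linweak}), and (\ref{ito}) follows from the It\^o formula and (\ref{Erho}).

Apply (\ref{ito}) to $z=\K h$ with $\rho=1+x$. The Burkholder-Davis-Gundy (BDG) inequality gives, with $m=\int_0^T\|h\|_{L_2}^2ds$,
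\[
\E\Big(\sup_t|z|^2+\int_0^T|\nabla z|^2dt\Big)^2\le C\,\E m^2+C\,\E\big(m\sup_t|z|^2\big).
\]
The last term is absorbed by Young's inequality. For the $L^4$ norm, let $\Psi_k(s)$ be the function $t\mapsto\one_{t>s}S(t-s)h(s)e_k$, regarded as an element of $L^4(Q_T)$. At each point of $Q_T$ we have $z=\sum_k\int_0^T\Psi_k\,dW_k$. The scalar BDG inequality, Minkowski's inequality and (\ref{st2}) give
\[
\E\|z\|_{L^4(Q_T)}^4\le C\,\E\int_{Q_T}\Big(\int_0^T\sum_k\Psi_k^2\,ds\Big)^2
\le C\,\E\Big(\int_0^T\sum_k\|\Psi_k\|_{L^4(Q_T)}^2ds\Big)^2\le C\,\E m^2 .
\]
Thus (\ref{stoch}) holds for elementary $h$, and by density whenever $\E m^2<\infty$. For general $h$ we stop when $\int_0^t\|h\|^2_{L_2}ds$ reaches a given level. This produces a version of $\K h$ in $X_T$, with
\begin{equation}\label{prob}
\Pb(\|\K h\|_{X_T}>\epsilon)\le C\delta^2\epsilon^{-4}+\Pb(m\ge\delta),\qquad\epsilon,\delta>0 .
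\end{equation}

Finally, approximate general data in probability by elementary ones. By Proposition \ref{strich} and (\ref{prob}), the corresponding $u^n$ tend to $u$ in $X_T$ in probability. Identity (\ref{ito}) for $u^n-u^{n'}$, with $\rho=1$, shows that the traces $u^n_x|_{x=0}$ converge in $L^2((0,T)\times I_{x^\perp})$ in probability. We may therefore pass to the limit in (\ref{ito}). By (\ref{linweak}), along a subsequence, $U_j^n(t)$ converges to $U_j(t)$ in $W^{3,1}(I_x)\subset\mathcal C^2([0,1])$, uniformly in $t$ and almost surely. This yields (\ref{linweak}) and the boundary conditions, and it identifies the limit of the traces. \qed

\medskip
It follows from (\ref{linweak}) and Lemma \ref{linuniq} that, for any stopping time $\tau$,
\begin{equation}\label{local}
\K h=\K(\one_{[0,\tau]}h)\quad\text{on }[0,\tau],\quad\text{a.s.}
\end{equation}

\section{Pathwise solutions in dimensions $2$ and $3$}\label{s4}

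We now prove Theorem \ref{main}. We first show that every solution lies in $X_T$, and we derive the a priori estimates. We then study a truncated deterministic problem, from which both uniqueness and existence follow. Constants may now depend on $T$, $c$ and $\sigma$.

\subsection{Regularity of weak solutions}

For a progressively measurable $u$ with paths in $L^2(0,T;V)$, set
\[
Z(u)=S(\cdot)u_0+\G(f-bu_x)+\K\sigma(u).
\]
By (\ref{growth}) and Propositions \ref{strich} and \ref{linear}, $Z(u)\in X_T$ almost surely. We shall often use H\"older's inequality in the form
\begin{equation}\label{holder}
\|uv_x\|_{L^{4/3}(I\times\dom)}\le\|u\|_{L^4(I\times\dom)}\|v_x\|_{L^2(I;H)} .
\end{equation}

\begin{prop}\label{mild}
A process $u$ is a pathwise solution if and only if it is adapted, its paths belong almost surely to $X_T$, and
\begin{equation}\label{mildeq}
u=Z(u)-\G(uu_x).
\end{equation}
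\end{prop}

\pf If $u\in X_T$ satisfies (\ref{mildeq}), then (\ref{holder}) and Proposition \ref{linear} give (\ref{weak}). By (\ref{modeB}), the equation shows that $U_j(t)\in H^3(I_x)$.

Conversely, let $u$ be a pathwise solution and let $z=Z(u)$. By (\ref{modeB}), $P_j(uu_x)$ belongs to $L^1(0,T;H)$. Comparing (\ref{weak}) with (\ref{linweak}) and using Lemma \ref{linuniq}, we find that almost surely
\begin{equation}\label{modemild}
P_ju(t)=P_jz(t)-\G P_j(uu_x)(t)\qquad\text{for all $t$ and $j$}.
\end{equation}
The rest of the argument is deterministic.

\medskip
\textbf{Step 1.} Since $|uu_x|_{3/2}\le|u|_6|u_x|$, we have $uu_x\in L^1(0,T;L^{3/2})$. The function $t^{-1/3}$ lies in $L^{5/2}(0,T)$. So (\ref{interp}) and Young's inequality give $\G(uu_x)\in L^{5/2}(0,T;L^3)$. By (\ref{modemild}), $u=z-\G(uu_x)$ for almost every $t$, and hence $u\in L^{5/2}(0,T;L^3)$. We also know that $u\in L^2(0,T;L^6)$. From $|u|_4\le|u|_3^{1/2}|u|_6^{1/2}$ we obtain
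\[
u\in L^{20/9}(0,T;L^4).
\]
What matters here is that $20/9>2$.

\medskip
\textbf{Step 2.} With $u_x\in L^2(0,T;H)$ fixed, consider the linear equation
\begin{equation}\label{potential}
v+\G(u_xv)=z .
\end{equation}
Let $q=20/9$ or $q=4$. By (\ref{hls}) and H\"older's inequality, for any interval $I$,
\[
\|\G(\one_Iu_xv)\|_{L^q(0,T;L^4)}\le C_q\|u_x\|_{L^2(I;H)}\|v\|_{L^q(I;L^4)} .
\]
Divide $[0,T]$ into finitely many intervals on which $C_q\|u_x\|_{L^2(I;H)}\le\frac12$. The value of $\G g$ at time $t$ involves only earlier times. We can thus solve (\ref{potential}) uniquely on these intervals, one after the other, by a Neumann series. Hence (\ref{potential}) has exactly one solution in $L^q(0,T;L^4)$.

The solution for $q=4$ also belongs to $L^{20/9}(0,T;L^4)$. By Step 1, $u$ is a solution in that space. The two coincide, so $u\in L^4(Q_T)$.

\medskip
\textbf{Step 3.} By (\ref{holder}) and (\ref{st1}), $z-\G(uu_x)$ belongs to $X_T$. By (\ref{modemild}) it has the same modes as $u$ at every time. \qed

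\subsection{A priori estimates}

We allow a cut-off in front of the nonlinear term, so that the estimates apply also to the approximate solutions.

\begin{lem}\label{apriori}
Assume (\ref{growth}) and (\ref{data}). Let $\theta(t)$ be a progressively measurable process with values in $[0,1]$. Let $u$ be adapted, with paths in $X_T$, and suppose that $u=Z(u)-\G(\theta uu_x)$. Then (\ref{energy})--(\ref{mom2}) hold, with constants depending only on $p,T,c,c_\sigma$.
\end{lem}

\pf For $u\in V$ we have
\[
(u_x,\rho u)=-\tfrac12\rho'|u|^2,\qquad (uu_x,\rho u)=-\tfrac13\rho'\int_\dom u^3 .
\]
Hence (\ref{ito}) with $\rho=1$ is (\ref{energy}). It implies
\[
\sup_{s\le t}|u|^2\le2|u_0|^2+4\|f\|^2+2\int_0^t\|\sigma(u)\|_{L_2}^2ds+4\sup_{s\le t}\Big|\int_0^s(u,\sigma(u)\,dW)\Big| .
\]
We stop when $|u|$ reaches $n$ and raise this inequality to the power $p/2$. By the BDG and Young inequalities and (\ref{growth}), the expectation of the martingale term is at most
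\[
\tfrac12\E\sup_{s\le t}|u|^p+C\,\E\int_0^t(1+|u|^p)\,ds .
\]
Gronwall's lemma gives (\ref{mom1}) as $n\to\infty$.

Let $M=1+\E|u_0|^6+\|f\|^6$, which we may suppose finite. We use (\ref{ito}) with $\rho=1+x$, together with
\[
\tfrac23|u|_3^3\le C|u|^{3/2}|\nabla u|^{3/2}\le\tfrac12|\nabla u|^2+C|u|^6 .
\]
By (\ref{mom1}) with $p=6$, the stochastic integral has mean zero and
\begin{equation}\label{grad}
\E\int_0^T|\nabla u|^2dt\le CM .
\end{equation}
For $z=Z(u)$, estimates (\ref{st2})--(\ref{stoch}) and (\ref{mom1}) also give $\E\|z\|_{X_T}^4\le CM$.

It remains to bound the $L^4$ norm. For fixed $\omega$, divide $[0,T]$ into $n\le1+C\int_0^T|u_x|^2dt$ intervals $I_k=[t_{k-1},t_k]$ such that $C_0\|u_x\|_{L^2(I_k;H)}\le\frac12$. On $I_k$,
\[
u(t)=z(t)+S(t-t_{k-1})(u-z)(t_{k-1})-\G(\one_{I_k}\theta uu_x)(t).
\]
By (\ref{st1}) and (\ref{holder}), the norm of the last term in $L^4(I_k\times\dom)$ is at most half that of $u$. Using (\ref{st2}), we get $\|u\|_{L^4(I_k\times\dom)}\le C(\sup_t|u|+\|z\|_{X_T})$. Summing the fourth powers, we arrive at
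\begin{equation}\label{lady}
\|u\|_{L^4(Q_T)}^4\le C\Big(1+\int_0^T|u_x|^2dt\Big)\Big(\sup_t|u|+\|z\|_{X_T}\Big)^4 .
\end{equation}
This is the substitute for the Ladyzhenskaya inequality. It implies
\[
\|u\|_{L^4(Q_T)}^2\le C\Big(1+\int_0^T|\nabla u|^2dt+\sup_t|u|^4+\|z\|_{X_T}^4\Big),
\]
and (\ref{mom2}) follows from (\ref{mom1}) and (\ref{grad}). \qed

\subsection{Truncated equation}

Let $\vartheta$ be the continuous function equal to $1$ on $[0,1]$, affine on $[1,2]$ and zero on $[2,\infty)$. For $R\ge1$, put
\[
B_R(u)(t)=\vartheta\big(\|u\|_{Y_t}/R\big)\,u(t)u_x(t).
\]

\begin{lem}\label{trunc}
For each $z\in X_T$, the equation $u=z-\G B_R(u)$ has a unique solution $u=\Phi_R(z)$ in $X_T$. Moreover $\Phi_R(0)=0$ and
\begin{equation}\label{philip}
\|\Phi_R(z)-\Phi_R(z')\|_{X_t}\le C_R\|z-z'\|_{X_t},\qquad 0\le t\le T .
\end{equation}
\end{lem}

\pf Let $t_u=\sup\{t\le T:\|u\|_{Y_t}\le2R\}$ and $N_u(I)=\|u\|_{Y(I\cap[0,t_u])}$. Then $N_u(I)\le2R$, and $B_R(u)=0$ after $t_u$. We claim that, for $I\subset[0,t]$,
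\begin{align}
\|B_R(u)\|_{L^{4/3}(I\times\dom)}&\le N_u(I)^2,\label{B1}\\
\|B_R(u)-B_R(v)\|_{L^{4/3}(I\times\dom)}&\le3\big(N_u(I)+N_v(I)\big)\|u-v\|_{Y_t}.\label{B2}
\end{align}
The first bound follows from (\ref{holder}). For the second we may assume that $t_u\le t_v$. Denoting the two cut-offs by $\theta_u$ and $\theta_v$, we write
\[
B_R(u)-B_R(v)=(\theta_u-\theta_v)vv_x+\theta_u\big((u-v)u_x+v(u-v)_x\big).
\]
The first term vanishes after $t_v$, and its norm is at most $R^{-1}\|u-v\|_{Y_t}N_v(I)^2$. The second vanishes after $t_u$, and its norm is at most $(N_u(I)+N_v(I))\|u-v\|_{Y_t}$. This proves (\ref{B2}).

\medskip
\emph{Lipschitz bound and uniqueness.} Let $u$ and $v$ be solutions on $[0,t]$ corresponding to $z$ and $z'$. Since $N_u,N_v\le2R$, we can divide $[0,t]$ into $n\le CR^4$ intervals $I_k=[t_{k-1},t_k]$ such that $3C_0(N_u(I_k)+N_v(I_k))\le\frac12$. By (\ref{st1}) and (\ref{B2}), the numbers $d_k=\|u-v\|_{X_{t_k}}$ satisfy
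\[
d_k\le\|z-z'\|_{X_t}+\tfrac12\sum_{l=1}^kd_l .
\]
By induction $d_k\le2^k\|z-z'\|_{X_t}$. This gives (\ref{philip}) and uniqueness on any interval $[0,t]$.

\medskip
\emph{Existence.} Suppose that a solution $u$ is known on $[0,a]$, with $0\le a<T$. Let $\tilde z=z-\G(\one_{[0,a]}B_R(u))$ and $\epsilon=1/(12C_0)$. Choose $a'>a$ such that $\|\tilde z\|_{Y([a,a'])}\le\epsilon/2$. By (\ref{B1}) and (\ref{B2}), the map $v\mapsto\tilde z-\G(\one_{[a,a']}B_R(v))$ is a strict contraction of the set
\[
\{v\in Y_{a'}:\ v=u\text{ on }[0,a],\ \|v\|_{Y([a,a'])}\le\epsilon\}
\]
into itself. Its fixed point lies in $X_{a'}$ and extends $u$.

If a solution exists on $[0,a]$ for all $a<a^*$, then (\ref{B1}) gives $\|B_R(u)\|_{L^{4/3}(Q_{a^*})}\le4R^2$. By (\ref{st1}), $z-\G B_R(u)$ is then a solution on $[0,a^*]$. Therefore the solution extends to $[0,T]$. \qed

\medskip
By (\ref{philip}), $\Phi_R(z)(t)$ is a continuous function of the restriction of $z$ to $[0,t]$. Hence $\Phi_R$ maps adapted processes to adapted processes.

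\subsection{Global pathwise uniqueness}

\begin{lem}\label{stab}
Let $u,v$ be adapted processes with paths in $X_T$, let $\tau\le T$ be a stopping time, and let $\Omega_0\in\mathcal F_0$. Suppose that, almost surely on $\Omega_0$, $u$ and $v$ satisfy (\ref{mildeq}) on $[0,\tau]$ with the data $(u_0,f)$ and $(v_0,\tilde f)$, and that $\|u\|_{X_\tau},\|v\|_{X_\tau}\le R$. Then
\begin{equation}\label{stabest}
\E\,\one_{\Omega_0}\|u-v\|_{X_\tau}^4\le C_R\,\E\,\one_{\Omega_0}\big(|u_0-v_0|+\|f-\tilde f\|_{L^1(0,\tau;H)}\big)^4 .
\end{equation}
\end{lem}

\pf Let $\tilde Z$ be the map $Z$ for the data $(v_0,\tilde f)$. On $\Omega_0$ and up to time $\tau$ the cut-off equals $1$, so $u=\Phi_R(Z(u))$ and $v=\Phi_R(\tilde Z(v))$ there. By (\ref{philip}), Proposition \ref{strich} and (\ref{local}), we have on $\Omega_0$
\[
\|u-v\|_{X_{t\wedge\tau}}\le C_R\Big(|u_0-v_0|+\|f-\tilde f\|_{L^1(0,\tau;H)}+\|u-v\|_{L^2(0,t\wedge\tau;H)}+\|\K h\|_{X_t}\Big),
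\]
where $h=\one_{\Omega_0}\one_{[0,\tau]}(\sigma(u)-\sigma(v))$. Let $y(t)=\E\,\one_{\Omega_0}\|u-v\|^4_{X_{t\wedge\tau}}$, which is bounded. By (\ref{stoch}) and (\ref{lip}), $y(t)$ is at most the right-hand side of (\ref{stabest}) plus $C_R\int_0^ty\,ds$. We conclude by Gronwall's lemma. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{main}(ii).} By Proposition \ref{mild}, both solutions have paths in $X_T$ and satisfy (\ref{mildeq}). Take $\Omega_0=\{u_0=v_0,\ |u_0|<R\}$ and
\begin{equation}\label{exit}
\tau=T\wedge\inf\{t:\ \max(\|u\|_{X_t},\|v\|_{X_t})\ge R\}.
\end{equation}
Lemma \ref{stab} gives $u=v$ on $[0,\tau]$, almost surely on $\Omega_0$. For almost every $\omega$ we have $|u_0|<R$ and $\tau=T$ when $R$ is large. The result follows. \qed

\subsection{Global existence and continuous dependence}

Moment conditions are avoided by a change of measure. Let $\xi_0\ge0$ be a finite $\mathcal F_0$ measurable random variable, and replace $\Pb$ by the probability proportional to $e^{-\xi_0}\,d\Pb$. The new measure is equivalent to $\Pb$, and $W$ is still a cylindrical Wiener process for the same filtration. The stochastic integrals, the solutions, and convergence in probability are therefore unchanged. Under the new measure, $\xi_0$ has moments of all orders.

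\medskip
\noindent\textbf{Proof of Theorem \ref{main}(i) and (iii).} For the existence we may take $\xi_0=|u_0|$, and so assume that $u_0$ has all moments. Let $R\ge1$ be an integer, and let $\pi_R$ be the projection of $H$ onto its closed ball of radius $R$. The map $\sigma_R=\sigma\circ\pi_R$ is globally Lipschitz and satisfies (\ref{growth}) with the same constant. Let $Z_R$ be the map $Z$ with $\sigma_R$ in place of $\sigma$.

The map $\mathcal T=\Phi_R\circ Z_R$ acts on the Banach space of adapted processes in $L^4(\Omega;X_T)$. By (\ref{philip}), (\ref{st4}) and (\ref{stoch}),
\[
\E\|\mathcal Tu-\mathcal Tv\|_{X_t}^4\le C_R\int_0^t\E\|u-v\|_{X_s}^4\,ds .
\]
Some power of $\mathcal T$ is thus a strict contraction, and $\mathcal T$ has a fixed point $u^R$. By Lemma \ref{apriori}, $\E\|u^R\|_{X_T}^2$ is bounded independently of $R$. Hence the events $\Omega_R=\{\|u^R\|_{X_T}<R\}$ satisfy $\Pb(\Omega_R)\to1$.

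Let $\tau_R=T\wedge\inf\{t:\|u^R\|_{X_t}\ge R\}$. On $\{|u_0|<R\}$, the process $u^R$ satisfies (\ref{mildeq}) up to time $\tau_R$, by (\ref{local}). For $R'>R$, Lemma \ref{stab} gives $u^{R'}=u^R$ on $[0,\tau_R\wedge\tau_{R'}]$, almost surely on this event. On $\Omega_R$ it follows that $\tau_{R'}=T$ and $u^{R'}=u^R$ on $[0,T]$.

Thus, almost surely, the sequence $u^R$ is eventually constant. Its limit $u$ is adapted and has paths in $X_T$. For large $R$ we have $B_R(u^R)=uu_x$ and $\sigma_R(u^R)=\sigma(u)$. By (\ref{prob}) we can pass to the limit and obtain (\ref{mildeq}). Proposition \ref{mild} gives (i). Assertion (iii) is Lemma \ref{apriori} with $\theta=1$, applied under the original measure. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{main}(iv).} It suffices to consider a subsequence along which $u_0^n\to u_0$ almost surely. We change the measure with $\xi_0=\sup_n|u_0^n|$. Then $\E|u_0^n-u_0|^4\to0$, and by (\ref{mom2}) the solutions $u^n$ and $u$ are bounded in $L^2(\Omega;X_T)$. Apply Lemma \ref{stab} with $v=u^n$, with $\Omega_0=\{|u_0|<R,\ |u^n_0|<R\}$ and with the stopping time (\ref{exit}). We find
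\[
\Pb(\|u^n-u\|_{X_T}>\epsilon)\le CR^{-2}+C_R\,\epsilon^{-4}\big(\E|u_0^n-u_0|^4+\|f^n-f\|^4\big).
\]
Let $n\to\infty$ and then $R\to\infty$. This completes the proof of Theorem \ref{main}. \qed

\section{Deterministic ZK equation}\label{s5}

For $d=2$, the first part of the next theorem gives the uniqueness of the weak solutions of \cite{STW}. The second part gives global strong solutions without the smallness conditions of \cite{La}. Note that $D(A)$ contains every function of $H^3(\dom)$ which satisfies the boundary conditions.

\begin{thm}\label{det}
Let $d=1$ or $2$ and $\sigma=0$.

(i) For $u_0\in H$ and $f\in L^1(0,T;H)$ there is exactly one solution in $L^2(0,T;V)$. The map $(u_0,f)\mapsto u\in X_T$ is Lipschitz on bounded sets.

(ii) If $u_0\in D(A)$ and $f\in W^{1,1}(0,T;H)$, then
\[
u\in L^\infty(0,T;H^2(\dom)),\quad \Delta u_x\in L^\infty(0,T;H),\quad u_t\in L^\infty(0,T;H)\cap L^2(0,T;V).
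\]
\end{thm}

\pf Part (i) follows from Theorem \ref{main} and Lemma \ref{stab}, with $R$ given by (\ref{mom2}). We turn to (ii).

\medskip
\textbf{Step 1. The stationary operator.} The operator $A$ is invertible, since $S(t)$ decays exponentially. Let $v\in D$ and $A_\lambda v=g$. With norms in $L^2(I_x)$, (\ref{ibp}) gives $3\|v'\|^2+\lambda\|v\|^2\le4\|g\|\|v\|$. Hence
\[
\lambda\|v\|+\sqrt\lambda\,\|v'\|\le C\|g\|.
\]
Moreover $v''=\lambda v+\int_0^xg+k$ for some constant $k$, and the boundary conditions give $\int_0^1xv''dx=0$. Thus $|k|$ and $\|v''\|$ are also bounded by $C\|g\|$. Summing over the modes, we see that $A^{-1}$ is bounded from $H$ to $H^2(\dom)\cap V$.

By (\ref{Erho}), $A^{-1}$ also extends to a bounded operator from $V'$ to $V$, which commutes with the $P_j$. Since $[V,H]_{1/2}\subset H^{1/2}(\dom)\subset L^3$, duality gives $L^{3/2}\subset[V',H]_{1/2}$. By interpolation,
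\begin{equation}\label{ell}
A^{-1}:L^{3/2}\to H^{3/2}(\dom)\quad\text{is bounded}.
\end{equation}

\textbf{Step 2. The time derivative.} By Step 1, $f_0=Au_0+(b+u_0)\partial_xu_0$ belongs to $H$. The constant function $u_0$ is the solution with force $f_0$. Lemma \ref{stab} with $\tau=s$ then gives
\[
|u(s)-u_0|\le C\|f-f_0\|_{L^1(0,s;H)}\le Cs,
\]
where $C$ now depends on the data. Next, $u(\cdot+s)$ is the solution with data $(u(s),f(\cdot+s))$. The same lemma gives $\|u(\cdot+s)-u\|_{X_{T-s}}\le Cs$. Therefore $u_t\in L^\infty(0,T;H)\cap L^2(0,T;V)$, and in particular $u\in\mathcal C([0,T];V)$.

\medskip
\textbf{Step 3. The space derivatives.} The function $g=f-u_t-bu_x-uu_x$ belongs to $L^\infty(0,T;L^{3/2})$. Equation (\ref{weak}) reads $A_{\lambda_j+1}U_j(t)=\int_0^tg_j\,ds$, so $u(t)=A^{-1}g(t)$ for almost every $t$. By (\ref{ell}), $u_x\in L^\infty(0,T;L^3)$. Since $u\in L^\infty(0,T;L^6)$, it follows that $Au=g\in L^\infty(0,T;H)$. Step 1 gives the $H^2$ bound. \qed

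\begin{rem}
The square cross-section is used in an essential way, through the Poisson formula in Lemma \ref{lattice}. We make no claim for cylinders with a curved lateral boundary.
\end{rem}

\section{Appendix}

We prove here the bound used in Theorem \ref{disp}. Let $\phi(\zeta)=\xi|\zeta|^2$ for $\zeta=(\xi,\eta)\in\R\times\R^2$, and let $\mathcal A=\{\frac12\le|\zeta|\le2\}$. Since $\nabla\phi=(3\xi^2+|\eta|^2,\,2\xi\eta)$,
\begin{equation}\label{speed}
\tfrac14\le\partial_\xi\phi\le|\nabla\phi|\le12\qquad\text{on }\mathcal A .
\end{equation}

\subsection{Oscillatory integrals}

\begin{lem}\label{osc}
Let $a$ be smooth and supported in $\mathcal A$, with $\|a\|_{\mathcal C^5}\le1$. For $\Lambda\ge1$ and $\Xi\in\R^3$, let
\[
I=\int_{\R^3}e^{i(\Lambda\phi(\zeta)+\Xi\cdot\zeta)}a(\zeta)\,d\zeta .
\]

(i) We have $|I|\le C\Lambda^{-1}$.

(ii) If $|\Lambda\nabla\phi+\Xi|\ge(\Lambda+|\Xi|)/200$ on $\mathcal A$, then $|I|\le C(\Lambda+|\Xi|)^{-5}$.
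\end{lem}

\pf Assertion (ii) follows from five integrations by parts.

For (i), the principal $2\times2$ minors of the Hessian of $\phi$ are
\[
4\xi^2,\qquad12\xi^2-4\eta_1^2,\qquad12\xi^2-4\eta_2^2 .
\]
They have no common zero on $\mathcal A$. By a fixed partition of unity, we may assume that $a$ is supported in a small ball with the following property. For a pair $p$ of the coordinates, the third being denoted by $s$,
\[
|\nabla_p\phi(p+h,s)-\nabla_p\phi(p,s)|\ge c_0|h|
\]
whenever both points lie in the ball. For fixed $s$, the squared modulus of the integral in $p$ is at most
\[
\int_{\R^2}\Big|\int_{\R^2}e^{i\Lambda(\phi(p+h,s)-\phi(p,s))}a(p+h,s)\overline{a(p,s)}\,dp\Big|\,dh .
\]
The function $(\phi(p+h,s)-\phi(p,s))/|h|$ has bounded derivatives in $p$, and its gradient is bounded from below. Three integrations by parts bound the inner integral by $C(1+\Lambda|h|)^{-3}$, whose integral in $h$ is $C\Lambda^{-2}$. We take the square root and integrate in $s$. \qed

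\subsection{Summation over the transverse frequencies}

\begin{lem}\label{lattice}
Let $a\in\mathcal C_c^\infty(\R^3)$ satisfy $|\partial^\alpha a|\le(1+|\zeta|)^{-|\alpha|}$ for $|\alpha|\le5$. Then, for $0<t\le1$, $|\beta|\le4$ and $q\in\R^2$,
\begin{equation}\label{sum}
\Big|\sum_{\eta\in\Z^2}\int_\R e^{i(t\phi(\zeta)+\beta\xi+q\cdot\eta)}a(\zeta)\,d\xi\Big|\le\frac Ct ,
\end{equation}
with an absolute constant $C$.
\end{lem}

\pf Let $N_0=t^{-1/3}\ge1$. Take a dyadic partition of unity
\[
1=\psi_0(\zeta/N_0)+\sum_N\psi(\zeta/N),\qquad N=2N_0,\,4N_0,\dots,
\]
with $\psi_0$ supported in $\{|\zeta|\le2\}$ and $\psi$ in $\mathcal A$. Estimated by absolute values, the first piece contributes at most $CN_0^3=C/t$ to (\ref{sum}).

To each of the other pieces we apply the Poisson summation formula in $\eta$, and we rescale $\zeta$ by $N$. Their total contribution is
\[
\sum_N\sum_{k\in\Z^2}N^3I_{N,k},\qquad
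I_{N,k}=\int_{\R^3}e^{i(\Lambda\phi(\zeta)+Nw_k\cdot\zeta)}a(N\zeta)\psi(\zeta)\,d\zeta ,
\]
where $\Lambda=tN^3\ge1$ and $w_k=(\beta,\,q+2\pi k)$. The amplitudes $a(N\cdot)\psi$ are bounded in $\mathcal C^5$.

Call the pair $(N,k)$ \emph{exceptional} if
\[
\tfrac18tN^2\le|w_k|\le24\,tN^2\qquad\text{and}\qquad tN^2\le32 .
\]
For such a pair $|w_k|\le768$, which leaves a bounded number of values of $k$. For each $k$ there are at most four values of $N$. By Lemma \ref{osc}(i), each exceptional pair contributes at most $CN^3/\Lambda=C/t$.

Every other pair satisfies the hypothesis of Lemma \ref{osc}(ii) with $\Xi=Nw_k$. Indeed, by (\ref{speed}) one of the following occurs on $\mathcal A$.
\begin{itemize}
\item $|\Xi|<\Lambda/8$. Then $|\Lambda\nabla\phi+\Xi|\ge\Lambda/8$.
\item $|\Xi|>24\Lambda$. Then $|\Lambda\nabla\phi+\Xi|\ge|\Xi|/2$.
\item $|\Xi|\le24\Lambda$ and $tN^2>32$. Then $\Lambda\partial_\xi\phi+N\beta\ge\Lambda/4-4N\ge\Lambda/8$.
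\end{itemize}
The last case expresses that the wave has already left the domain through $x=0$. The pairs which are not exceptional therefore contribute at most
\[
C\sum_N\sum_kN^3(\Lambda+N|w_k|)^{-5}
\le C\sum_N\frac{N^3}{\Lambda^2}\sum_k(1+|w_k|)^{-3}
\le\frac Ct\sum_N\frac1{tN^3}\le\frac Ct .
\]
This proves (\ref{sum}). \qed

\footnotesize
\begin{thebibliography}{GTW13}

\bibitem[BSZ03]{BSZ} J. L. Bona, S. M. Sun and B.-Y. Zhang, \emph{A nonhomogeneous boundary-value problem for the Korteweg-de Vries equation posed on a finite domain}, Comm. Partial Differential Equations \textbf{28} (2003), 1391--1436.

\bibitem[BM14]{BM} Z. Brze\'zniak and A. Millet, \emph{On the stochastic Strichartz estimates and the stochastic nonlinear Schr\"odinger equation on a compact Riemannian manifold}, Potential Anal. \textbf{41} (2014), 269--315.

\bibitem[BGT04]{BGT} N. Burq, P. G\'erard and N. Tzvetkov, \emph{Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds}, Amer. J. Math. \textbf{126} (2004), 569--605.

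\bibitem[DPZ92]{DZ} G. Da Prato and J. Zabczyk, \emph{Stochastic equations in infinite dimensions}, Cambridge University Press, 1992.

\bibitem[dBD99]{BD} A. de Bouard and A. Debussche, \emph{A stochastic nonlinear Schr\"odinger equation with multiplicative noise}, Comm. Math. Phys. \textbf{205} (1999), 161--181.

\bibitem[Fam08]{F1} A. V. Faminskii, \emph{Well-posed initial-boundary value problems for the Zakharov-Kuznetsov equation}, Electron. J. Differential Equations (2008), No. 127, 1--23.

\bibitem[Fam15]{F2} A. V. Faminskii, \emph{An initial-boundary value problem for three-dimensional Zakharov-Kuznetsov equation}, arXiv:1506.07092.

\bibitem[Fam24]{F3} A. V. Faminskii, \emph{Initial-boundary value problems for the three-dimensional Zakharov-Kuznetsov equation}, Zap. Nauchn. Sem. POMI \textbf{536} (2024), 336--378.

\bibitem[GTW13]{GTW} N. Glatt-Holtz, R. Temam and C. Wang, \emph{Martingale and pathwise solutions to the stochastic Zakharov-Kuznetsov equation with multiplicative noise}, arXiv:1307.6803.

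\bibitem[GOT26]{GOT} D. Greco, T. Oh and K. Tsugawa, \emph{Unconditional well-posedness of the stochastic Korteweg-de Vries equation on the real line}, arXiv:2607.07624.

\bibitem[HK20]{HK} S. Herr and S. Kinoshita, \emph{Subcritical well-posedness results for the Zakharov-Kuznetsov equation in dimension three and higher}, arXiv:2001.09047.

\bibitem[Hor16]{Ho} F. Hornung, \emph{The nonlinear stochastic Schr\"odinger equation via stochastic Strichartz estimates}, arXiv:1611.07325.

\bibitem[Kat95]{Ka} T. Kato, \emph{On nonlinear Schr\"odinger equations. II. $H^s$-solutions and unconditional well-posedness}, J. Anal. Math. \textbf{67} (1995), 281--306.

\bibitem[LLS13]{LLS} D. Lannes, F. Linares and J.-C. Saut, \emph{The Cauchy problem for the Euler-Poisson system and derivation of the Zakharov-Kuznetsov equation}, in Studies in phase space analysis with applications to PDEs, Birkh\"auser, 2013.

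\bibitem[Lar16]{La} N. A. Larkin, \emph{Global regular solutions for the 3D Zakharov-Kuznetsov equation posed on a bounded domain}, Differential Integral Equations \textbf{29} (2016), 775--790.

\bibitem[LS09]{LS} F. Linares and J.-C. Saut, \emph{The Cauchy problem for the 3D Zakharov-Kuznetsov equation}, Discrete Contin. Dyn. Syst. \textbf{24} (2009), 547--565.

\bibitem[Lit63]{Li} W. Littman, \emph{Fourier transforms of surface-carried measures and differentiability of surface averages}, Bull. Amer. Math. Soc. \textbf{69} (1963), 766--770.

\bibitem[Ros97]{Ro} L. Rosier, \emph{Exact boundary controllability for the Korteweg-de Vries equation on a bounded domain}, ESAIM Control Optim. Calc. Var. \textbf{2} (1997), 33--55.

\bibitem[STW12]{STW} J.-C. Saut, R. Temam and C. Wang, \emph{An initial and boundary-value problem for the Zakharov-Kuznetsov equation in a bounded domain}, J. Math. Phys. \textbf{53} (2012), 115612.

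\bibitem[Sch19]{Sc} R. Schippa, \emph{On the Cauchy problem for higher dimensional Benjamin-Ono and Zakharov-Kuznetsov equations}, arXiv:1903.02027.

\bibitem[Wan13]{W2} C. Wang, \emph{The existence of strong solutions to the 3D Zakharov-Kuznetsov equation in a bounded domain}, arXiv:1310.2867.

\bibitem[Wan14]{W1} C. Wang, \emph{Local existence of strong solutions to the 3D Zakharov-Kuznetsov equation in a bounded domain}, Appl. Math. Optim. \textbf{69} (2014), 1--19.

\bibitem[ZK74]{ZK} V. E. Zakharov and E. A. Kuznetsov, \emph{On three-dimensional solitons}, Sov. Phys. JETP \textbf{39} (1974), 285--286.

\end{thebibliography}
\end{document}
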